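\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\opt}{\mathsf{opt}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof of a $(1+2/e+\eps)$-Approximation\\ for Stable $k$-Median Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric $k$-median instance is $\beta$-stable if giving up one center raises the optimum by a factor of at least $1+\beta$. Buhai et al.\ recently obtained a $(1.89+\eps)$-approximation for these instances in time singly exponential in $1/\beta$, and a concurrent preprint of OpenAI reaches $1+2/e+\eps$. We give a short, self-contained proof of the stronger guarantee, with running time $\exp\{O(\beta^{-1}\eps^{-3})\}\poly(n/\eps)$.

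After single-swap local search, each run of the algorithm draws one sample of clients and one coloring of the centers, and then solves coverage problems. The main idea is to let an entire color class stand in for a center that we cannot afford to identify. This removes the need for adaptive sampling, cluster cores, dynamic programming, and any analysis of multi-swap local search.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of metric $k$-median consists of clients $D$, candidate facilities $\bF$, a metric $d$ on the $n$ points of $D\cup\bF$, and an integer $k$. We must open a set $\bS\subseteq\bF$ of $k$ \emph{centers} that minimizes $\cost(\bS):=\sum_{p\in D}d(p,\bS)$. Write $\opt_k$ for the minimum. Following Ostrovsky, Rabani, Schulman, and Swamy~\cite{ORSS12}, we call the instance \emph{$\beta$-stable} if $\opt_{k-1}\ge(1+\beta)\opt_k$.

Stable instances have approximation schemes, but with $1/\beta$ in the exponent of $n$~\cite{ABS10,CS17}. Cohen-Addad et al.~\cite{CGL25} gave a $(2+\eps)$-approximation whose running time is singly exponential in $1/\beta$, and hence polynomial even for $\beta\approx1/\log n$. It is one half of their algorithm for general instances. Buhai et al.~\cite{BCF26b} lowered the ratio to $1.89+O(\eps)$. A concurrent preprint of OpenAI~\cite{Ope26b} reaches $1+2/e+\eps$, which under Gap-ETH is the limit for such running times~\cite{CGK19,CGL25}. All three proofs are long, so one may ask: \emph{how much of their machinery does the result need?} We show that little of it is needed.

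\begin{theorem}[Main Theorem]\label{thm:main}
Given a $\beta$-stable $k$-median instance, the number $\beta$, and $\eps\in(0,1/200)$, a randomized algorithm runs in time $\exp\{O(\beta^{-1}\eps^{-3})\}\poly(n/\eps)$ and returns $\bS\subseteq\bF$ with $|\bS|=k$ such that, with probability at least $1-\eps$,
\[
\cost(\bS)\le(1+2/e+\eps)\,\opt_k .
\]
\end{theorem}

Since $1+2/e<1.74$ and $\poly(n/\eps)\le n^{\poly(1/\eps)}$, this contains the main theorem of~\cite{BCF26b}. The ratio is not new; our contribution is the proof. It relies on two outside facts: linear programs can be solved in polynomial time, and metric $k$-median has a deterministic polynomial-time $6$-approximation~\cite{JV01}.

\subsection{Technical Overview}

We follow the template of~\cite{CGK19}. Suppose each optimal center is known to lie in a ball of radius $r(w)$ around a \emph{leader} $w$. If we open any one facility in each ball, then every client $p$ has a center within its \emph{backup distance} $\min_w\,(d(p,w)+r(w))$. If the backup distances sum to $3\opt_k$, then choosing the facilities by coverage maximization costs at most $(1-1/e)\opt_k+(3/e)\opt_k=(1+2/e)\opt_k$. The task is to set this up with only $2^{O_\eps(1/\beta)}$ guesses, although $k$ may be much larger than $1/\beta$.

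\paragraph{Step 1: Few Swaps Suffice.}
By stability, a single-swap local optimum $\bL$ differs from a near-optimal solution $\bO$ in only $m=O(1/(\eps\beta))$ centers. We call the centers of $\bL$ \emph{anchors}. It remains to close $m$ unknown anchors and open $m$ new centers.

\paragraph{Step 2: Sample Once.}
We draw $m/\eps$ clients in proportion to their cost in $\bL$. In each new cluster of $\bO$, the clients farther from the center than the nearest sample can use that sample as a leader. By symmetry, the closer clients carry only an $\eps$ fraction of $\cost(\bL)$, so their anchors are good leaders for them. We measure each radius in a unit suited to its leader. The correct radii then become integers with sum $O(m/\eps^2)$, and we can enumerate them.

\paragraph{Step 3: A Color Class as a Leader.}
An anchor whose cluster is cheap cannot be found by sampling, and guessing it costs a factor $k$. Such anchors are the source of the factor $2$ that~\cite{BCF26b} must trade off against local search. We never identify them. Instead we form random color classes, each containing exactly one anchor that ought to be closed. Every anchor of a class gets a ball whose radius is inversely proportional to its number of clients. We open one facility anywhere in the \emph{union} of these balls, and close an anchor whose ball contains it.

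Whichever anchor is closed, moving its clients costs at most the same known amount. Moreover, \emph{every} anchor of the class still has an open center in its ball, including the one we failed to identify. So the class provides the backup distances that this anchor would have provided as a leader.

\subsection{Related Work}

The algorithm of Buhai et al.~\cite{BCF26b} samples clients in two phases and then samples centers. It sorts the optimal clusters into several types and balances the result against a new analysis of multi-swap local search.

The closest earlier work is OpenAI's recovery theorem~\cite{Ope26b}. Our Theorem~\ref{thm:swap} is a variant of it, and we take from that paper the word ``anchor'' and the division of the proof into two independent statements. That proof works in polynomially bounded integer metrics. It interleaves adaptive sampling with removals of centers, analyzes this process with two stopping rules, and completes the solution by a subset dynamic program together with submodular maximization. Our proof has no adaptive process or dynamic program, and it applies directly to any metric.

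For general instances, ratios below $2$ appear in~\cite{BCF26a,BGH26,Ope26b}. A second OpenAI preprint~\cite{Ope26a} gives $1+2/e+\eps$ in polynomial time, which also implies the main theorem of~\cite{BCF26b}. It rests on a much longer analysis of iterative rounding, with explicit polynomial certificates. We use none of these results.

\subsection*{Sources of the Ideas}

Section~\ref{sec:structure} streamlines arguments from~\cite{ABS10,CS17,CGL25,Ope26b}, and we claim no novelty for it. Leaders and backup distances are from~\cite{CGK19}, and Lemma~\ref{lem:cover} is standard~\cite{AS04,CCPV11}. Sampling by distance goes back to $k$-means++~\cite{AV07}. It was used for stable instances in~\cite{CGL25}, and in~\cite{GJK20} with the centers of an approximate solution as additional candidates. Radius guesses are also charged to the cost of the benchmark in~\cite{Ope26b}, by a different method. Color-coding is due to~\cite{AYZ95}. From~\cite{BCF26b} we take the red/blue coloring that protects backups, and the inclusion of closing costs in the submodular objective. To our knowledge, the use of a color class as a leader is new, as is the biased coloring that lets a single non-adaptive sample suffice.

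\section{Preliminaries}

\mypara{Conventions.}
Write $\opt:=\opt_k$. We assume $k\ge2$ and $\opt>0$, since otherwise enumeration or the $6$-approximation finds an optimum. A solution with fewer than $k$ centers can be padded without raising its cost. After decreasing $\eps$ slightly, we may assume that $1/\eps$ is an integer. Running times suppress polynomial factors in the bit length of the distances.

\mypara{Assignments.}
Let $\pi_{\bS}(x)$ be the center of $\bS$ nearest to the point $x$, with ties broken by a fixed order. A center $c\in\bS$ \emph{serves} the clients $p$ with $\pi_\bS(p)=c$. We set $d(x,\varnothing)=\infty$.

\mypara{Slots and transversals.}
A \emph{slot} is a nonempty subset of $\bF$. A \emph{transversal} of the slots $F_1,\dots,F_h$ is a set $\{y_1,\dots,y_h\}$ with $y_j\in F_j$ for all $j$; repetitions are allowed. The following lemma is proved in Appendix~\ref{sec:cover}.

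\begin{lemma}[Coverage]\label{lem:cover}
Given slots $F_1,\dots,F_h$ and finite numbers $\alpha_i,\alpha_{if}\ge0$, let
$\Phi(\bY)=\sum_i\min\{\alpha_i,\ \min_{f\in\bY}\alpha_{if}\}$.
In polynomial time we can find a transversal $\bY$ such that every transversal $\bY^*$ satisfies
\[
\Phi(\bY)\le(1-1/e)\,\Phi(\bY^*)+(1/e)\,\Phi(\varnothing).
\]
\end{lemma}

\section{Deducing the Main Result}

\subsection{Structural Theorem}

Stability is used only in the following theorem, which is proved in Section~\ref{sec:structure}.

\begin{theorem}\label{thm:structure}
For a $\beta$-stable instance, we can compute in time $\poly(n/\eps)$ a set $\bL$ of at most $k$ centers, each serving at least one client, such that $\cost(\bL)\le6\opt$ and some $\bO\subseteq\bF$ satisfies
\[
|\bO|=k,\qquad|\bO\setminus\bL|\le\frac{14}{\eps\beta},\qquad\cost(\bO)\le(1+76\eps)\opt .
\]
\end{theorem}

\subsection{Color-Coding and Submodular Maximization}\label{sec:algorithm}

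The second theorem competes with any solution that is $m$ swaps away from $\bL$. The algorithm does not know that solution.

\begin{theorem}\label{thm:swap}
We are given an integer $m\ge1$ and a set $\bL$ of at most $k$ centers, each serving at least one client. Let $\bO\subseteq\bF$ satisfy $|\bO|=k$ and $|\bO\setminus\bL|\le m$. In time $\exp\{O(m/\eps^2)\}\poly(n)$ we can find at most $k$ centers whose cost is, with probability at least $1-\eps$, at most
\[
(1+2/e)\cost(\bO)+80\eps\cost(\bL).
\]
\end{theorem}

We describe the algorithm here and analyze it in Section~\ref{sec:analysis}. Put
\[
V:=\cost(\bL),\qquad\ell_p:=d(p,\bL),\qquad\lambda:=\eps V/m .
\]
If $V=0$ we return $\bL$. An anchor $a\in\bL$ serves a set $D_a$ of $n_a\ge1$ clients. It is \emph{heavy} if $\sum_{p\in D_a}\ell_p>\lambda$, and \emph{light} otherwise. At most $m/\eps$ anchors are heavy. Let $\bA$ be the set of light anchors.

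A \emph{run} has a parameter $z\in\{0,\dots,m\}$. It closes all heavy anchors and $z$ light ones, and opens at most $h:=k-|\bA|+z$ facilities, which may themselves be anchors.

\begin{enumerate}[leftmargin=*]
\item \textbf{Sample.} Draw $m/\eps$ clients independently, choosing $p$ with probability $\ell_p/V$. Let $Q$ be the set of these \emph{samples}. Each has $\ell_q>0$, so it is not an anchor.

\item \textbf{Color.} Independently make each light anchor \emph{red} with probability $\eps$ and \emph{blue} otherwise; if $z=0$, make them all blue. No other point has a color. Place each red anchor in one of $z$ \emph{classes}, independently and uniformly. Abort the run if a class is empty.

\item \textbf{Guess.} The \emph{groups} are the $z$ classes, together with a singleton for each heavy anchor and each sample. Give each anchor $a$ and each sample $q$ a \emph{unit}:
\[
u(a):=\lambda/n_a,\qquad u(q):=\eps\ell_q .
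\]
A \emph{guess} gives each group $G$ an integer $t_G\ge0$, with $\sum_Gt_G\le4m/\eps^2$, and declares at most $h$ groups \emph{active}. Each $w\in G$ then has \emph{radius} $r(w):=t_G\,u(w)$. Perform Steps 4 and 5 for every guess.

\item \textbf{Open.} Each active group $G$ has the slot
\[
F_G:=\{f\in\bF: d(w,f)\le r(w)\text{ for some }w\in G\}.
\]
Add copies of $\bF$ until there are $h$ slots. Define the \emph{backup distance} of a point $x$ by
\[
b(x):=\min\Big\{\min_{a\text{ blue}}d(x,a),\ \min_{G\text{ active}}\ \min_{w\in G}\big(d(x,w)+r(w)\big)\Big\}.
\]
Skip the guess if some $F_G$ is empty or $b$ is infinite. Let $b_\bY(x):=\min\{b(x),d(x,\bY)\}$ and
\begin{equation}\label{eq:phi}
\Phi(\bY):=\sum_{p:\ \pi_\bL(p)\text{ not red}}b_\bY(p)
\ +\sum_{\text{inactive classes }G}\min_{a\in G}\,n_a\,b_\bY(a)
\ +\sum_{\text{active classes }G}t_G\lambda .
\end{equation}
Every term has the form required by Lemma~\ref{lem:cover}. For an inactive class $G$, take $\alpha_G=\min_{a\in G}n_ab(a)$ and $\alpha_{Gf}=\min_{a\in G}n_ad(a,f)$. Let $\bY$ be the transversal that the lemma returns.

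\item \textbf{Close.} In each active class $G$, close one anchor $a$ with $d(a,\bY)\le r(a)$; it exists because $\bY$ meets $F_G$. In each inactive class, close one anchor that minimizes $n_ab_\bY(a)$. The \emph{candidate} $\bS$ consists of $\bY$ and the remaining light anchors.
\end{enumerate}

The algorithm performs $\lceil6(3/\eps)^m\ln(1/\eps)\rceil$ independent runs for each $z$. It returns the cheapest solution among $\bL$ and all the candidates.

\subsection{Final Approximation Guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\bL$ and $\bO$ from Theorem~\ref{thm:structure}, and let $m=\lfloor14/(\eps\beta)\rfloor$. If $m=0$, then $\bO\subseteq\bL$ and we return $\bL$. Otherwise Theorem~\ref{thm:swap} gives, in time $\exp\{O(\beta^{-1}\eps^{-3})\}\poly(n)$ and with probability at least $1-\eps$, a solution of cost at most
\[
(1+2/e)(1+76\eps)\opt+480\eps\,\opt\le(1+2/e+612\eps)\opt .
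\]
Pad the solution to $k$ centers, and replace $\eps$ by $\eps/612$.
\end{proof}

\section{Structural Theorem: Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

Start with a $6$-approximation $\bL$ and apply two operations while either is possible. The first discards a center that serves no client. The second replaces some $a\in\bL$ by some $f\in\bF$, provided this brings the cost below $(1-\eps/k)\cost(\bL)$. There are at most $k$ discards and $O(k/\eps)$ replacements. Let $V=\cost(\bL)\le6\opt$ be the final cost, and let $D_a$ be the set of clients served by $a\in\bL$.

\mypara{Matching centers.}
Fix an optimal set $\bO^*$ of $k$ centers. Let $C_c$ be the set of clients served by $c\in\bO^*$, and let $\Delta_c:=d(c,\bO^*\setminus\{c\})$. Closing $c$ raises the cost by at most $|C_c|\Delta_c$, so stability gives $|C_c|\Delta_c\ge\beta\,\opt>0$. Call $c$ \emph{far} if $d(c,\bL)>\eps\Delta_c$. A far center satisfies
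\[
\eps\beta\,\opt<|C_c|\,d(c,\bL)\le\sum_{p\in C_c}\big(d(p,\bO^*)+d(p,\bL)\big).
\]
The right-hand sides sum to at most $7\opt$, so the number $\nu$ of far centers is at most $7/(\eps\beta)$.

The balls $B_c:=\{x:d(x,c)<\Delta_c/2\}$ are pairwise disjoint. The $k-\nu$ balls around centers that are not far all meet $\bL$. Since $|\bL|\le k$, at most $\nu$ of them contain two or more points of $\bL$. Call $c$ \emph{matched} if it is not far and $B_c\cap\bL$ is a single point $a_c$. Obtain $\bO$ from $\bO^*$ by replacing each matched $c$ with $a_c$. Then $\bO$ has one center in each ball, so $|\bO|=k$, and $|\bO\setminus\bL|\le2\nu\le14/(\eps\beta)$.

\mypara{The cost of the replacement.}
Fix a matched center $c$ and write $a=a_c$, so that $d(a,c)\le\eps\Delta_c$. Let $K:=\{p\in D:d(p,c)\le\Delta_c/5\}$; clearly $K\subseteq C_c$. Also $K\subseteq D_a$, because a client of $K$ is within $(1/5+\eps)\Delta_c$ of $a$ and at least $3\Delta_c/10$ from every other point of $\bL$. A client outside $K$ is at least $\Delta_c/10$ from both $a$ and $c$, so
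\begin{equation}\label{eq:outside}
|d(p,a)-d(p,c)|\le\eps\Delta_c\le10\eps\min\{d(p,a),d(p,c)\}\qquad\text{for }p\notin K.
\end{equation}
Replacing $a$ by $c$ in $\bL$ and sending $D_a$ to $c$ saves at most $\eps V/k$. Using~\eqref{eq:outside} on $D_a\setminus K$, we get
\[
\sum_{p\in K}\big(d(p,a)-d(p,c)\big)\le\frac{\eps V}{k}+10\eps\sum_{p\in D_a}d(p,a).
\]
Adding~\eqref{eq:outside} over $C_c\setminus K$ gives
\[
\sum_{p\in C_c}\big(d(p,a)-d(p,c)\big)\le\frac{\eps V}{k}+10\eps\sum_{p\in D_a}d(p,a)+10\eps\sum_{p\in C_c}d(p,c).
\]
The points $a_c$ are distinct, so summing over the matched centers yields $\cost(\bO)-\opt\le11\eps V+10\eps\,\opt\le76\eps\,\opt$. \qed

\section{Reduction to Coverage: Proof of Theorem~\ref{thm:swap}}\label{sec:analysis}

We use the notation of Section~\ref{sec:algorithm} and write $o_p:=d(p,\bO)$. Since the output is never worse than $\bL$, we may assume $\cost(\bO)<V$. Note that $|\bL\setminus\bO|\le|\bO\setminus\bL|\le m$, because $|\bL|\le|\bO|$.

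\subsection{A $k$-Median Solution from a Transversal}

\begin{lemma}\label{lem:decode}
Every candidate satisfies $|\bS|\le k$ and
$\cost(\bS)\le\Phi(\bY)+\sum_{p:\ \pi_\bL(p)\text{ red}}\ell_p$.
\end{lemma}

\begin{proof}
We have $|\bS|\le(|\bA|-z)+h=k$. Every point $w$ of an active group has $d(w,\bS)\le r(w)$. For a singleton this holds because $\bY$ meets its slot. An anchor of an active class either stays open or is closed with $d(w,\bY)\le r(w)$. Since the blue anchors also stay open, $d(x,\bS)\le b_\bY(x)$ for every point $x$. Hence the first sum in~\eqref{eq:phi} pays for the clients whose anchor is not red.

A client $p$ of a red anchor $a$ pays at most $\ell_p+d(a,\bS)$, and $d(a,\bS)=0$ unless $a$ is the anchor closed in its class $G$. For that anchor, $n_ad(a,\bS)$ is at most $n_ar(a)=t_G\lambda$ if $G$ is active, and at most $n_ab_\bY(a)$ otherwise. In both cases this is the term of $G$ in~\eqref{eq:phi}.
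\end{proof}

\subsection{Good Runs}

From now on we consider runs with $z=|\bA\setminus\bO|$. Call a client $p$ \emph{early} if $\pi_\bO(p)\notin\bL$ and
\[
o_p+\eps\ell_p<o_q+\eps\ell_q\qquad\text{for every sample $q$ with }\pi_\bO(q)=\pi_\bO(p).
\]
Let $R$ be the set of clients $p$ for which $\pi_\bL(p)$ or $\pi_\bO(p)$ is a red anchor belonging to $\bO$.

\begin{definition}
A run is \emph{good} if the following hold.
\begin{enumerate}[label=\textup{(G\arabic*)},nosep]
\item\label{g:size} $\sum_{q\in Q}o_q/\ell_q\le3m/\eps$.
\item\label{g:early} $\sum_{p\text{ early}}\ell_p\le3\eps V$.
\item\label{g:color} Each class contains exactly one anchor of $\bA\setminus\bO$, and $\pi_\bO(a)$ is not red for any $a\in\bL\setminus\bO$.
\item\label{g:red} $\sum_{p\in R}(o_p+\ell_p)\le8\eps V$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:good}
A run is good with probability at least $(\eps/3)^m/6$.
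\end{lemma}

\begin{proof}
A single draw $q$ has $\mathbb E[o_q/\ell_q]\le\cost(\bO)/V\le1$. By Markov's inequality, \ref{g:size} fails with probability at most $1/3$.

For~\ref{g:early}, imagine one extra draw. It is early with probability $\mathbb E\big[\sum_{p\text{ early}}\ell_p\big]/V$. Among all $m/\eps+1$ draws, at most one for each center of $\bO\setminus\bL$ is early with respect to the other draws. By symmetry, the extra draw is early with probability at most $m/(m/\eps+1)<\eps$. So~\ref{g:early} also fails with probability at most $1/3$.

The coloring is independent of the sample. The first half of~\ref{g:color} concerns only anchors outside $\bO$, and has probability $\eps^zz!/z^z\ge(\eps/e)^m$. The second half asks that at most $m$ specified light anchors in $\bO$ be blue. Hence~\ref{g:color} has probability at least $(\eps/e)^m(1-\eps)^m\ge(\eps/3)^m$.

Conditioned on~\ref{g:color}, each anchor in $\bO$ is red with probability at most $\eps$. So each client lies in $R$ with probability at most $2\eps$, and the sum in~\ref{g:red} has expectation at most $4\eps V$. Thus~\ref{g:red} has conditional probability at least $1/2$. Multiplying $1/3$, $(\eps/3)^m$ and $1/2$ proves the lemma.
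\end{proof}

\subsection{The Correct Guess}

Fix a good run. For an anchor or sample $w$, let
\[
\rho(w):=u(w)\,\lceil d(w,\bO)/u(w)\rceil
\]
be its distance to $\bO$, rounded up to a whole number of units. Each group $G$ has one \emph{true point} $w_G$: the element of a singleton, or the unique anchor of a class that lies outside $\bO$. By~\ref{g:color} and the choice of $z$, every anchor outside $\bO$ is a true point. Let $\bY^*:=\bO\setminus\bA$, so that $|\bY^*|=k-(|\bA|-z)=h$. Every center of $\bO$ is red, blue, or in $\bY^*$.

The \emph{correct guess} sets $t_G:=\rho(w_G)/u(w_G)$, so that $r(w_G)=\rho(w_G)$. For each $c\in\bY^*$ that is $\pi_\bO(w)$ for some true point $w$, choose such a $w$ with the smallest $\rho(w)$ and call it the \emph{leader} of $c$. The active groups are the groups of the leaders.

\begin{lemma}\label{lem:guess}
The algorithm tries the correct guess, and for this guess $\bY^*$ is a transversal. Moreover:
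\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item\label{b:opt} If $x$ is any point and $\pi_\bO(x)$ is not red, then $b_{\bY^*}(x)\le d(x,\bO)$.
\item\label{b:center} If $w$ is a true point and $c=\pi_\bO(w)$ is not red, then $b(c)\le2\rho(w)$.
\item\label{b:anchor} Every anchor $a$, except for the red anchors in $\bO$, has $b(a)\le3\rho(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An anchor in $\bO$ contributes nothing to $\sum_Gt_G$. Each of the at most $m$ other anchors contributes at most $1+n_ad(a,\bO)/\lambda$, and $\sum_an_ad(a,\bO)\le\sum_p(\ell_p+o_p)\le2V$. A sample $q$ contributes at most $1+o_q/(\eps\ell_q)$. By~\ref{g:size},
\[
\sum_Gt_G\le m+\frac{2m}{\eps}+\frac m\eps+\frac{3m}{\eps^2}\le\frac{4m}{\eps^2}.
\]
Distinct centers of $\bY^*$ have leaders in distinct groups, so at most $h$ groups are active. If $w$ is the leader of $c$, then $d(w,c)=d(w,\bO)\le r(w)$, so $c$ lies in the slot of $w$'s group. The other centers of $\bY^*$ fill the copies of $\bF$. Hence no slot is empty and $\bY^*$ is a transversal.

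Part~\ref{b:opt} holds because $\pi_\bO(x)$ is blue or lies in $\bY^*$. In~\ref{b:center}, a blue $c$ has $b(c)=0$. Otherwise $c\in\bY^*$, and its leader $w'$ gives $b(c)\le d(c,w')+\rho(w')\le2\rho(w')\le2\rho(w)$.

In~\ref{b:anchor}, a blue $a$ has $b(a)=0$. Otherwise $a$ is a true point. Its nearest center $c=\pi_\bO(a)$ is not red: this is~\ref{g:color} if $a\notin\bO$, and otherwise $c=a$ is heavy. By~\ref{b:center} and the triangle inequality, $b(a)\le d(a,c)+b(c)\le3\rho(a)$.

Finally, \ref{b:anchor} applies to at least one anchor, since either there is a class or no anchor is red. So $b$ is finite and the guess is not skipped.
\end{proof}

\subsection{Bounding Costs}

Call a client $p$ \emph{exceptional} if it is early, or if $\pi_\bL(p)$ or $\pi_\bO(p)$ is red. Such a client is early, lies in $R$, or is served by one of the at most $m$ light anchors outside $\bO$. By~\ref{g:early} and~\ref{g:red},
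\begin{equation}\label{eq:exceptional}
\sum_{p\text{ exceptional}}\ell_p\le3\eps V+8\eps V+m\lambda=12\eps V .
\end{equation}

\begin{lemma}\label{lem:cost}
For the correct guess in a good run,
\[
\Phi(\bY^*)\le\cost(\bO)+67\eps V\qquad\text{and}\qquad\Phi(\varnothing)\le3\cost(\bO)+53\eps V .
\]
\end{lemma}

\begin{proof}
For a client $p$ with anchor $a=\pi_\bL(p)$, let $\xi_p:=\rho(a)-d(a,\bO)$ be the rounding error. It is at most $\lambda/n_a$, and it vanishes if $a\in\bO$. Therefore
\begin{equation}\label{eq:rounding}
\rho(\pi_\bL(p))\le o_p+\ell_p+\xi_p\qquad\text{and}\qquad\sum_p\xi_p\le m\lambda=\eps V .
\end{equation}
We distribute $\Phi(\bY^*)$ and $\Phi(\varnothing)$ among the clients so that their shares obey the following bounds. Each client belongs to the first row that applies to it.
\[
\begin{array}{l|c|c}
&\Phi(\bY^*)&\Phi(\varnothing)\\\hline
\text{1. $\pi_\bL(p)$ is red}&o_p+\ell_p+\xi_p&3o_p+3\ell_p+3\xi_p\\
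\text{2. $\pi_\bO(p)$ is red}&3o_p+4\ell_p+3\xi_p&3o_p+4\ell_p+3\xi_p\\
\text{3. $p$ is early}&o_p&3o_p+4\ell_p+3\xi_p\\
\text{4. $p$ is not exceptional}&o_p&3o_p+2\eps\ell_p
\end{array}
\]

\emph{Row 1.} Let $G$ be a class with true point $a$. Its term in~\eqref{eq:phi} is at most $n_a\rho(a)$ at $\bY^*$ and at most $3n_a\rho(a)$ at $\varnothing$. Indeed, if $G$ is active, the term equals $t_G\lambda=n_a\rho(a)$. If $G$ is inactive, apply Lemma~\ref{lem:guess}\ref{b:opt} and~\ref{b:anchor} to $a$, noting that $\pi_\bO(a)$ is not red by~\ref{g:color}. Divide the term equally among $D_a$ and use~\eqref{eq:rounding}. Clients of the other red anchors receive nothing.

\emph{Rows 2 and 3.} The share of each remaining client is its own term in~\eqref{eq:phi}. Its anchor is not red, so Lemma~\ref{lem:guess}\ref{b:anchor} and~\eqref{eq:rounding} give
\[
b_{\bY^*}(p)\le b(p)\le\ell_p+3\rho(\pi_\bL(p))\le3o_p+4\ell_p+3\xi_p .
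\]
In rows 3 and 4, Lemma~\ref{lem:guess}\ref{b:opt} also gives $b_{\bY^*}(p)\le o_p$.

\emph{Row 4.} Let $c=\pi_\bO(p)$, which is not red. If $c\in\bL$, then $b(c)\le3\rho(c)=0$ by Lemma~\ref{lem:guess}\ref{b:anchor}. Otherwise, since $p$ is not early, some sample $q$ with $\pi_\bO(q)=c$ has $\rho(q)\le o_q+\eps\ell_q\le o_p+\eps\ell_p$. Then $b(c)\le2(o_p+\eps\ell_p)$ by Lemma~\ref{lem:guess}\ref{b:center}. In both cases $b(p)\le o_p+b(c)\le3o_p+2\eps\ell_p$.

It remains to sum the columns. Rows 1--3 consist of the exceptional clients. By~\eqref{eq:exceptional} and~\eqref{eq:rounding}, their $\ell_p$ and $\xi_p$ terms total at most $4\cdot12\eps V+3\eps V=51\eps V$ in either column. In the first column, the clients of row 2 lie in $R$, so their extra $2o_p$ totals at most $16\eps V$ by~\ref{g:red}. In the second column, the terms $2\eps\ell_p$ of row 4 total at most $2\eps V$.
\end{proof}

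\begin{proof}[Proof of Theorem~\ref{thm:swap}]
By Lemma~\ref{lem:good}, with probability at least $1-\eps$ some run with $z=|\bA\setminus\bO|$ is good. Let $\bS$ be the candidate produced by its correct guess. Lemma~\ref{lem:decode} with~\eqref{eq:exceptional}, followed by Lemmas~\ref{lem:cover} and~\ref{lem:cost}, gives
\begin{align*}
\cost(\bS)&\le\Phi(\bY)+12\eps V\\
&\le(1-1/e)\,\Phi(\bY^*)+(1/e)\,\Phi(\varnothing)+12\eps V\\
&\le(1+2/e)\cost(\bO)+80\eps V .
\end{align*}
A run has $g\le m+2m/\eps$ groups. It therefore makes at most $2^g\binom{4m/\eps^2+g}{g}=\exp\{O(m/\eps^2)\}$ guesses, each handled in polynomial time. The number of runs is also $\exp\{O(m/\eps^2)\}$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

The gain of $\bY$ can be written as
\[
\Phi(\varnothing)-\Phi(\bY)=\sum_i\int_0^{\alpha_i}\mathbf 1\big[\,\bY\text{ meets }\{f:\alpha_{if}\le\tau\}\,\big]\,d\tau .
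\]
For each $i$, the set $\{f:\alpha_{if}\le\tau\}$ takes at most $|\bF|+1$ values. So the gain equals $\sum_U\omega_U\mathbf 1[\bY\cap U\ne\varnothing]$, for polynomially many explicit sets $U\subseteq\bF$ and weights $\omega_U\ge0$.

By linear programming, find a probability distribution $x_j$ on each slot $F_j$ so as to maximize $\sum_U\omega_U\min\{1,\sigma_U\}$, where $\sigma_U:=\sum_jx_j(U)$. Point masses show that the optimum is at least the gain of any transversal $\bY^*$. If each $y_j$ is drawn independently from $x_j$, then $\bY=\{y_1,\dots,y_h\}$ meets $U$ with probability
\[
1-\prod_j\big(1-x_j(U)\big)\ge1-e^{-\sigma_U}\ge(1-1/e)\min\{1,\sigma_U\}.
\]
The expected gain is therefore at least $(1-1/e)\big(\Phi(\varnothing)-\Phi(\bY^*)\big)$. The same product formula gives the expected gain after some of the $y_j$ are fixed, so we can fix them one at a time without decreasing it. Rearranging the resulting inequality proves the lemma. \qed

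\end{document}
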